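\documentclass[12pt,a4paper]{amsart}
\usepackage{amsopn,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\left\|{#1}\right\|}
\newcommand{\ndot}{\left\|\cdot\right\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\set}[2]{\{{#1} \;:\; {#2}\}}
\newcommand{\st}{($*$)}
\newcommand{\tri}{{\displaystyle |\kern-.9pt|\kern-.9pt|}}
\newcommand{\tn}[1]{\tri{#1}\tri}
\newcommand{\tndot}{\tri\cdot\tri}

\begin{document}
\title{Smoothness from polyhedral boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Boundaries having property {\st} are the standard source of polyhedral norms.
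We prove that, in a Banach space of any density, every norm with such a
boundary is a uniform limit of $C^\infty$-smooth norms that depend locally on
finitely many coordinates, and that the space admits an equivalent locally
uniformly rotund norm (Theorem \ref{smooth}). We also characterize the spaces
that admit a norm with such a boundary, by means of countable decompositions
that reduce, in the separable case, to countable and to $\sigma$-compact
boundaries (Theorem \ref{character}). Both results come from a barycentric
subdivision of the unit sphere. The last section contains applications and
examples.
\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces are real and non-zero, and all new norms are equivalent to
the given one. Following Klee \cite{Klee}, a norm is \emph{polyhedral} if its
ball meets every finite-dimensional subspace in a polytope. It \emph{depends
locally on finitely many coordinates} (is LFC) if every non-zero point has a
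neighbourhood on which the norm is a function of finitely many elements of
$X^*$ \cite{PWZ}. A set $B\subset B_{X^*}$ is a \emph{boundary} if every
$x\in X$ satisfies $f(x)=\n{x}$ for some $f\in B$. We call $g$ a
\emph{$w^*$-limit point} of a set if each $w^*$-neighbourhood of $g$ contains
infinitely many of its elements.

\begin{definition}[Property {\st}]
A bounded set $B\subset X^*$ has {\st} if $g(x)<1$ whenever $g$ is a
$w^*$-limit point of $B$ and $\sup\set{f(x)}{f\in B}=1$.
\end{definition}

Suppose that $\n{x}=\sup\set{f(x)}{f\in B}$ for all $x$. By $w^*$-compactness,
$B$ has {\st} if and only if, for every $x\neq 0$, there is $\eta>0$ such that
\begin{equation}\label{slice}
\set{f\in B}{f(x)>\n{x}-\eta}\quad\text{is finite.}
\end{equation}
In this case $B$ is a boundary, and the norm is polyhedral and LFC.

For separable spaces the theory is complete. By theorems of Fonf \cite{Fonf}
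and H\'ajek \cite{Hajek}, if such a space admits a norm with one of the
following properties, then it admits a norm with any other: polyhedral; having
a boundary with {\st}; having a countable boundary; having a norm
$\sigma$-compact boundary; LFC; $C^\infty$-smooth and LFC.

In the non-separable case, progress has come from sufficient conditions.
Haydon \cite{Haydon} obtained $C^\infty$-smooth norms from Talagrand
operators, and H\'ajek and Haydon \cite{HH} found them on $C(K)$, for
$\sigma$-discrete compact $K$. Fonf, Pallar\'es, Smith and Troyanski
\cite{FPST08} showed that these spaces also have polyhedral norms. Later, they
produced norms with {\st} from boundaries that are both $w^*$-$\sigma$-compact
and $\sigma$-$w^*$-LRC \cite[Theorem 7]{FPST14}. (A set is \emph{$w^*$-LRC} if
each of its points has a $w^*$-neighbourhood that meets the set in a
relatively norm-compact set.) Bible \cite{Bible} then obtained
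$C^\infty$-smooth norms under the same hypothesis. Each time, smoothness and
polyhedrality were derived separately from the additional structure. The
problem of finding a non-separable version of the Fonf--H\'ajek theorem is
raised in the introductions of \cite{FPST14} and \cite{Smith}.

Our first result shows that no additional structure is needed. We say that
$\ndot$ can be \emph{approximated} by norms of some kind if, for every
$\eps>0$, there is a norm $\tndot$ of that kind with
$(1-\eps)\n{x}\leq\tn{x}\leq(1+\eps)\n{x}$ for all $x$. A norm is
\emph{locally uniformly rotund} (LUR) if $x_n\to x$ whenever
$\n{x_n}=\n{x}=1$ and $\n{x+x_n}\to 2$.

\begin{theorem}\label{smooth}
Let $(X,\ndot)$ be a Banach space that has a boundary with {\st}. Then
\begin{enumerate}
\item $\ndot$ can be approximated by $C^\infty$-smooth LFC norms;
\item $X$ admits an equivalent LUR norm.
\end{enumerate}
\end{theorem}

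The second result identifies the conditions on boundaries that correspond, in
general, to countability and to $\sigma$-compactness.

\begin{definition}[Peripheral conditions]
Let $E\subset B_{X^*}$. We say that $E$ is \emph{peripherally discrete} if
there is $\theta<1$ such that all $w^*$-limit points of $E$ lie in
$\theta B_{X^*}$. We say that $E$ is \emph{peripherally compact} if there is
$\theta<1$ such that every $g\in X^*$ with $\n{g}>\theta$ has a
$w^*$-neighbourhood $U$ for which $E\cap U$ is relatively norm-compact.
\end{definition}

\begin{theorem}\label{character}
For a Banach space $X$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $X$ admits a norm that has a boundary with {\st}.
\item[(b)] $X$ admits a norm that has a boundary equal to a countable union of
peripherally discrete sets.
\item[(c)] $X$ admits a norm that has a boundary equal to a countable union of
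peripherally compact sets.
\end{enumerate}
Moreover, a norm of any one of these three kinds can be approximated by norms
of each of the other two, and by $C^\infty$-smooth LFC norms.
\end{theorem}

Singletons are peripherally discrete, and norm-compact sets are peripherally
compact. Conversely, if $X$ is separable, then $(B_{X^*},w^*)$ is hereditarily
Lindel\"of, so the part of $S_{X^*}$ in a boundary as in (b) is countable, and
the part in a boundary as in (c) is covered by countably many norm-compact
sets. Thus we recover the separable conditions.

In general, the part of $S_{X^*}$ in a peripherally compact set is $w^*$-LRC.
The authors of \cite{FPST14} ask how far the hypothesis of
$w^*$-$\sigma$-compactness in their Theorem 7 can be relaxed. It cannot be
omitted, by an example of Bible, and it is not necessary, because of
$C[0,\omega_1]$; see \cite[Sections 2 and 3]{Smith}. Condition (c) replaces it
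by one that is, up to renorming, both necessary and sufficient.

The obstacle to both theorems is that the number $\eta$ in \eqref{slice}
depends on $x$, and may tend to $0$ as $x$ moves within a single face of the
ball. In order to round off an edge by the usual methods, we need an amount of
room that depends only on the functionals involved. The next result provides
it. For a bounded family $(r_\tau)_{\tau\in T}$ of non-negative numbers, we
write $\limsup_\tau r_\tau$ for the infimum of $\sup_{\tau\notin F}r_\tau$
over finite $F\subset T$, where $\sup\varnothing=0$.

\begin{theorem}\label{gap}
Let $(X,\ndot)$ have a boundary with {\st}, and let $0<\kappa\leq\frac18$.
There are functionals $g_\tau\in B_{X^*}$ and numbers $\delta_\tau\in(0,1)$,
$\tau\in T$, with the following property. If
\[
P(x)\;=\;\max\Big\{(1-\kappa)\n{x},\ \limsup_\tau|g_\tau(x)|\Big\},
\]
then for every $x\neq 0$ there exists $\tau\in T$ such that
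\begin{equation}\label{main}
|g_\tau(x)|\;\geq\;P(x)+\delta_\tau\n{x}.
\end{equation}
\end{theorem}

The $g_\tau$ are indexed by flags of faces of the ball. Their construction is
modelled on the classical realization of the barycentric subdivision of a
polytope by small successive perturbations (see \cite{ES}), and on the ratio
test of the simplex method. The new point is that {\st} makes every unit
vector a countable convex combination of centres of faces, with no mass lost
at infinity, and that this yields the uniform quantity $\delta_\tau$.

Theorem \ref{gap} is proved in Section \ref{gap-proof}, and Theorems
\ref{smooth} and \ref{character} in Section \ref{main-proofs}. We stress that
our hypothesis is {\st}, which is isometrically stronger than polyhedrality
\cite{FV}. No claim is made here about arbitrary polyhedral or LFC norms on
non-separable spaces.

\section{The proof of Theorem \ref{gap}}\label{gap-proof}

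Fix a boundary $B$ having {\st}, and $0<\kappa\leq\frac18$. Since
$B\cup(-B)$ also satisfies \eqref{slice}, we may assume that $B=-B$.

It is convenient to work with the closed cone
\[
C\;=\;\set{(c,x)\in\R\times X}{\n{x}\leq c}.
\]
Given $f\in B$ and $w=(c,x)\in\R\times X$, put $f[w]=c-f(x)$. This is a
continuous linear function of $w$. We have $w\in C$ if and only if
$f[w]\geq0$ for all $f\in B$, and then $f[w]\leq 2c$. For
$w\in C\setminus\{0\}$, define
\[
Z(w)\;=\;\set{f\in B}{f[w]=0}.
\]
This is a proper subset of $B$, because $f[w]+(-f)[w]=2c>0$. Moreover,
\begin{equation}\label{finite}
Z(w)\text{ is finite}\qquad\text{and}\qquad
\inf\set{f[w]}{f\in B\setminus Z(w)}>0.
\end{equation}
Indeed, this is obvious if $\n{x}<c$, and follows from \eqref{slice} if
$\n{x}=c$.

Let $\Sigma=\set{Z(w)}{w\in C\setminus\{0\}}$. Since
$Z(w+w')=Z(w)\cap Z(w')$, the family $\Sigma$ is closed under finite
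intersections. Its members are finite, so any subset of a member of $\Sigma$
is contained in a least member of $\Sigma$. For each $\sigma\in\Sigma$, choose
a \emph{centre} $w_\sigma=(1,x_\sigma)\in C$ with $Z(w_\sigma)=\sigma$, taking
$w_\varnothing=(1,0)$. By \eqref{finite}, there is $m_\sigma\in(0,1]$ such
that
\begin{equation}\label{msigma}
m_\sigma\;\leq\;f[w_\sigma]\;\leq\;2\qquad\text{whenever }f\in B\setminus\sigma.
\end{equation}
By recursion on the cardinality of $\sigma$, define positive weights
\begin{equation}\label{weights}
a_\varnothing=1,\qquad
a_\sigma\;=\;\kappa\,m_\sigma\min\set{a_\rho}{\rho\in\Sigma,\ \rho\subsetneq\sigma}
\quad(\sigma\neq\varnothing).
\end{equation}

\begin{definition}[Flags]
Let $\tau=(f_1,\dots,f_k)$, $k\geq1$, be a sequence whose terms all lie in one
member of $\Sigma$. For $0\leq i\leq k$, let $\sigma_i$ be the least member of
$\Sigma$ containing $\{f_1,\dots,f_i\}$, so that $\sigma_0=\varnothing$. We
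call $\tau$ a \emph{flag} if $f_i\notin\sigma_{i-1}$ for $1\leq i\leq k$. In
this case $\sigma_0\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_k$, and we
write $\sigma(\tau)=\sigma_k$. The set of all flags is denoted by $T$.
\end{definition}

We first show that each unit vector lies in a simplex, possibly
infinite-dimensional, that is spanned by the centres along a flag.

\begin{lemma}\label{decomp}
Let $x\in S_X$. There are a finite or infinite sequence $f_1,f_2,\dots$, each
finite initial segment of which is a flag, and numbers $t_i\geq0$, such that
\[
\sum_{i\geq1}t_i=1\qquad\text{and}\qquad x=\sum_{i\geq1}t_ix_{\sigma_i},
\]
where $\sigma_i=\sigma(f_1,\dots,f_i)$.
\end{lemma}

\begin{proof}
Put $v_1=(1,x)$. As $B$ is a boundary, we can choose $f_1\in Z(v_1)$. Suppose
that we have $v_k\in C\setminus\{0\}$ and a flag $(f_1,\dots,f_k)$ with
$\sigma_k\subset Z(v_k)$. Set
\[
t_k\;=\;\inf_{f\in B\setminus\sigma_k}\frac{f[v_k]}{f[w_{\sigma_k}]}
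\qquad\text{and}\qquad v_{k+1}\;=\;v_k-t_kw_{\sigma_k}.
\]
Then $f[v_{k+1}]=0$ for $f\in\sigma_k$, and $f[v_{k+1}]\geq0$ for all other
$f\in B$. Hence $v_{k+1}\in C$. If $v_{k+1}=0$, we stop, and the conclusion
holds.

Otherwise, the choice of $t_k$ and \eqref{msigma} give
$\inf\set{f[v_{k+1}]}{f\in B\setminus\sigma_k}=0$. By \eqref{finite}, there
exists $f_{k+1}\in Z(v_{k+1})\setminus\sigma_k$. Then $(f_1,\dots,f_{k+1})$ is
a flag and $\sigma_{k+1}\subset Z(v_{k+1})$, so the process continues.

Suppose that it never stops. The first coordinate of $v_{k+1}$ is
$1-\sum_{i\leq k}t_i\geq0$, so $\sum_it_i\leq1$. The centres are bounded and
$X$ is complete, so $v_k$ converges to
$v=(1,x)-\sum_it_iw_{\sigma_i}\in C$. Since $f_i[v_k]=0$ whenever $k\geq i$,
we have $f_i[v]=0$ for all $i$. The $f_i$ are distinct, so \eqref{finite}
forces $v=0$. Comparing coordinates completes the proof.
\end{proof}

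Next, we attach a functional to each flag.

\begin{lemma}\label{functionals}
For every flag $\tau=(f_1,\dots,f_k)$, there is a convex combination $g_\tau$
of $f_1,\dots,f_k$ such that, for all $\sigma\in\Sigma$,
\begin{enumerate}
\item $1-g_\tau(x_\sigma)=0$ if $\sigma\supset\sigma_k$;
\item $1-g_\tau(x_\sigma)=a_\sigma$ if $\sigma$ is one of
$\sigma_0,\dots,\sigma_{k-1}$;
\item $1-g_\tau(x_\sigma)\geq2a_\sigma$ in all other cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the system of equations
\begin{equation}\label{system}
\sum_{i=1}^k\beta_if_i[w_{\sigma_j}]\;=\;a_{\sigma_j},\qquad 0\leq j<k.
\end{equation}
It is triangular, because $f_i[w_{\sigma_j}]=0$ for $i\leq j$, while
$f_{j+1}[w_{\sigma_j}]>0$. So it has a unique solution. We show by downward
induction on $j$ that
\begin{equation}\label{beta}
\tfrac14a_{\sigma_j}\;\leq\;\beta_{j+1}\;\leq\;a_{\sigma_j}/m_{\sigma_j},
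\qquad 0\leq j<k.
\end{equation}
Assume \eqref{beta} for all indices greater than $j$. For $j+2\leq i\leq k$,
\eqref{weights} yields
\[
0\;<\;\beta_i\;\leq\;a_{\sigma_{i-1}}/m_{\sigma_{i-1}}\;\leq\;
\kappa a_{\sigma_{i-2}}\;\leq\;\kappa^{i-j-1}a_{\sigma_j}.
\]
Therefore the (possibly empty) sum $R=\sum_{i\geq j+2}\beta_if_i[w_{\sigma_j}]$
satisfies
\[
0\;\leq\;R\;\leq\;\frac{2\kappa}{1-\kappa}\,a_{\sigma_j}\;\leq\;\tfrac12a_{\sigma_j}.
\]
As $\beta_{j+1}=(a_{\sigma_j}-R)/f_{j+1}[w_{\sigma_j}]$, we obtain
\eqref{beta} from \eqref{msigma}.

The case $j=0$ of \eqref{system} says that $\sum_i\beta_i=1$. Hence
$g_\tau=\sum_i\beta_if_i$ is a convex combination, and
\[
1-g_\tau(x_\sigma)\;=\;\sum_{i=1}^k\beta_if_i[w_\sigma],\qquad\sigma\in\Sigma.
\]
Statements (1) and (2) follow at once. For (3), let $j$ be the largest index
with $\sigma_j\subset\sigma$. Then $j<k$ and $\sigma_j\subsetneq\sigma$. Also
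$f_{j+1}\notin\sigma$, for otherwise $\sigma_{j+1}\subset\sigma$, by the
minimality of $\sigma_{j+1}$. Using \eqref{msigma}, \eqref{beta} and
\eqref{weights}, we get
\[
1-g_\tau(x_\sigma)\;\geq\;\beta_{j+1}f_{j+1}[w_\sigma]\;\geq\;
\tfrac14a_{\sigma_j}m_\sigma\;\geq\;\frac{a_\sigma}{4\kappa}\;\geq\;2a_\sigma.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Take $g_\tau$ from Lemma \ref{functionals}, and put
$\delta_\tau=2^{-k}a_{\sigma(\tau)}$, where $k$ is the length of $\tau$. For
each $x\in S_X$, fix one decomposition as in Lemma \ref{decomp}, and set
\[
u(x)\;=\;\sum_{i\geq1}t_ia_{\sigma_i}\;\in\;(0,\kappa].
\]
For every flag $\tau$, we have
\begin{equation}\label{expand}
1-g_\tau(x)\;=\;\sum_{i\geq1}t_i\big(1-g_\tau(x_{\sigma_i})\big),
\end{equation}
and all terms of this sum are non-negative.

\textbf{Claim 1}

Given $x\in S_X$ and $\eta>0$, all but finitely many flags $\tau$ satisfy
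$g_\tau(x)<1-u(x)+\eta$.

Choose $n$, not exceeding the length of the decomposition, with
$\sum_{i\leq n}t_ia_{\sigma_i}>u(x)-\eta$. The terms of a flag $\tau$ are
distinct elements of $\sigma(\tau)$, and $\sigma_n$ is finite. Thus only
finitely many flags satisfy $\sigma(\tau)\subset\sigma_n$. For any other flag,
none of $\sigma_1,\dots,\sigma_n$ contains $\sigma(\tau)$. By \eqref{expand}
and Lemma \ref{functionals} (2), (3), it follows that
$1-g_\tau(x)\geq\sum_{i\leq n}t_ia_{\sigma_i}$. This proves the claim.

\textbf{Claim 2}

Given $x\in S_X$, some flag $\tau$ satisfies
$g_\tau(x)\geq1-u(x)+\delta_\tau$.

Since $\sum_it_i=1$, there is $k$ with $t_k\geq2^{-k}$. Let
$\tau=(f_1,\dots,f_k)$ be the corresponding initial segment of the sequence
belonging to $x$. By \eqref{expand} and Lemma \ref{functionals} (1), (2),
\begin{equation}\label{own}
1-g_\tau(x)\;=\;\sum_{i<k}t_ia_{\sigma_i}.
\end{equation}
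The right hand side is at most $u(x)-t_ka_{\sigma_k}\leq u(x)-\delta_\tau$, as
claimed.

To finish, observe that \eqref{main} is unchanged if $x$ is multiplied by a
non-zero scalar. So we may assume that $x\in S_X$ and $u(x)\leq u(-x)$.
Applying Claim 1 to $x$ and to $-x$ gives
$\limsup_\tau|g_\tau(x)|\leq1-u(x)$. As $u(x)\leq\kappa$, we have
$P(x)\leq1-u(x)$, and Claim 2 yields \eqref{main}.
\end{proof}

\section{The proofs of Theorems \ref{smooth} and \ref{character}}\label{main-proofs}

In this section, $g_\tau$, $\delta_\tau$ and $P$ are as above, for an
arbitrary $\kappa\in(0,\frac18]$. Note that $P$ is a norm and
$(1-\kappa)\n{x}\leq P(x)\leq\n{x}$. Once \eqref{main} is available, smoothing
can be done by the familiar Orlicz-type construction, as in \cite{Hajek} and
\cite{Bible}.

\begin{proof}[Proof of Theorem \ref{smooth} (1)]
Choose even, convex, $C^\infty$-smooth functions
$\varphi_\tau:\R\to[0,\infty)$ that vanish on $[-1,1]$ and satisfy
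$\varphi_\tau(1+\frac12\delta_\tau)=1$. Define
\[
\Phi(x)\;=\;\sum_{\tau\in T}\varphi_\tau(g_\tau(x))\in[0,\infty]
\qquad\text{and}\qquad
\tn{x}\;=\;\inf\set{\lambda>0}{\Phi(x/\lambda)\leq1}.
\]
The function $\Phi$ is even and convex, and it vanishes on $B_X$. So $\tndot$
is a seminorm and $\tn{x}\leq\n{x}$.

Let $\n{x}=1$ and take $\tau$ as in \eqref{main}. If $\Phi(x/\lambda)\leq1$,
then $|g_\tau(x)|/\lambda\leq1+\frac12\delta_\tau$. Since $|g_\tau(x)|\leq1$,
\[
\lambda\;\geq\;\frac{|g_\tau(x)|}{1+\frac12\delta_\tau}\;\geq\;
|g_\tau(x)|-\tfrac12\delta_\tau\;\geq\;P(x)+\tfrac12\delta_\tau.
\]
By homogeneity,
\begin{equation}\label{between}
(1-\kappa)\n{x}\;\leq\;P(x)\;<\;\tn{x}\;\leq\;\n{x}\qquad\text{for all }x\neq0.
\end{equation}

Now let $\tn{x}=1$. By \eqref{between}, there are $\eta>0$ and a finite set
$F\subset T$ such that $|g_\tau(x)|\leq1-\eta$ for all $\tau\notin F$. Hence
\[
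\Phi(y)\;=\;\sum_{\tau\in F}\varphi_\tau(g_\tau(y))
\qquad\text{whenever }\n{y-x}<\eta.
\]
Thus $\Phi$ is $C^\infty$-smooth near $x$, and $\Phi(x)=1$ by continuity. By
convexity, $\Phi'(x)x\geq\Phi(x)-\Phi(0)=1$. We can therefore apply the
implicit function theorem to the equation
\[
\sum_{\tau\in F}\varphi_\tau(s_\tau/\lambda)\;=\;1
\]
at the point $s=(g_\tau(x))_{\tau\in F}$, $\lambda=1$. It gives a
$C^\infty$-smooth local solution $\lambda=\Lambda(s)$. For $y$ near $x$, the
number $\lambda=\Lambda((g_\tau(y))_{\tau\in F})$ satisfies
$\Phi(y/\lambda)=1$. As $\Phi$ is convex and $\Phi(0)=0$, this means that
$\tn{y}=\lambda$. By homogeneity, $\tndot$ is $C^\infty$-smooth and LFC away
from the origin. Since $\kappa$ is arbitrarily small, the proof is complete.
\end{proof}

For the second part, we use the criterion of Molt\'o, Orihuela and Troyanski
\cite{MOT}. It states that $X$ admits an equivalent LUR norm if, for every
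$\eps>0$, we can write $S_X$ as a countable union of sets $S$ with the
following property: each $x\in S$ lies in an open half-space $H$ such that
$\diam(S\cap H)\leq\eps$.

\begin{proof}[Proof of Theorem \ref{smooth} (2)]
Fix $\eps\in(0,1)$. Given $x\in S_X$, with its decomposition from Lemma
\ref{decomp}, choose $k$ such that $\sum_{i\leq k}t_i>1-\eps$. Choose $n\in\N$
with $1/n\leq\eps a_{\sigma_k}$, and put $s=\sum_{i<k}t_ia_{\sigma_i}$. The
\emph{type} of $x$ is the finite list of integers
\[
k,\quad n,\quad\lfloor ns\rfloor,\quad
|\sigma_i|\ \text{ and }\ \lfloor kt_i/\eps\rfloor\quad(1\leq i\leq k).
\]
There are countably many types. Let $S$ consist of all unit vectors of one
type, let $x\in S$, and put $\tau=(f_1,\dots,f_k)$. By \eqref{own},
$g_\tau(x)=1-s$. So $x$ belongs to the open half-space
\[
H\;=\;\set{y\in X}{g_\tau(y)>1-s-1/n}.
\]

Take $y\in S\cap H$, and denote the corresponding data by $t_i'$, $\sigma_i'$
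and $s'$. Let $J=\set{i\leq k}{\sigma_i'\neq\sigma_i}$. If $i\in J$, then
$|\sigma_i'|=|\sigma_i|$ implies that $\sigma_i'$ is none of
$\sigma_0,\dots,\sigma_{k-1}$, and does not contain $\sigma_k$. So Lemma
\ref{functionals} (3) applies to $\sigma_i'$. If $i<k$ and $i\notin J$, then
Lemma \ref{functionals} (2) applies. Using \eqref{expand} for $y$, and the
inequalities $a_{\sigma_i'}\geq a_{\sigma_k'}\geq1/(n\eps)$, we obtain
\[
s+\frac1n\;>\;1-g_\tau(y)\;\geq\;s'+\sum_{i\in J}t_i'a_{\sigma_i'}
\;\geq\;s'+\frac1{n\eps}\sum_{i\in J}t_i'.
\]
Since $|s-s'|<1/n$, it follows that $\sum_{i\in J}t_i'<2\eps$. All the vectors
$x_\sigma$ lie in $B_X$, so
\[
\n{x-y}\;\leq\;\sum_{i\leq k}|t_i-t_i'|+2\sum_{i\in J}t_i'
+\sum_{i>k}t_i+\sum_{i>k}t_i'\;\leq\;7\eps.
\]
Thus $\diam(S\cap H)\leq14\eps$, and the criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{character}]
Suppose that $\ndot$ is as in (a). Define
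\[
h_\tau\;=\;(1-\tfrac12\delta_\tau)g_\tau,\qquad
D\;=\;\set{\pm h_\tau}{\tau\in T},\qquad
\tn{x}\;=\;\sup_\tau|h_\tau(x)|.
\]
By \eqref{main}, this norm also satisfies \eqref{between}. If $g$ is a
$w^*$-limit point of $D$, then $|g(x)|\leq P(x)<\tn{x}$ for $x\neq0$. So $D$
has {\st} and is a boundary of $\tndot$. It is the union of the sets
$D_n=\set{\pm h_\tau}{\delta_\tau\geq2/n}$. If $g$ is a $w^*$-limit point of
$D_n$, then
\[
|g(x)|\;\leq\;(1-1/n)P(x)\;\leq\;(1-1/n)\tn{x}.
\]
Hence $D_n$ is peripherally discrete with respect to $\tndot$, and $\ndot$ can
be approximated by norms as in (b).

A peripherally discrete set is peripherally compact, so every norm as in (b)
is also as in (c).

Finally, let $\ndot$ have a boundary $\bigcup_nE_n$, where $E_n$ is
peripherally compact with constant $\theta_n<1$. We pass to nets, as in
\cite[Section 3]{FPST14}. Given $\eps\in(0,1)$, choose $\eta_n\in(0,\eps/3)$
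such that $\eta_n\to0$ and $(1+3\eta_n)\theta_n\leq1$. Let $\Gamma_n$ be a
maximal $\eta_n$-separated subset of $E_n$, and set
\[
D\;=\;\bigcup_n\pm(1+3\eta_n)\Gamma_n,\qquad
\tn{x}\;=\;\sup\set{f(x)}{f\in D}.
\]
Clearly $\tn{x}\leq(1+\eps)\n{x}$. If $\n{x}=1$, then $f(x)=1$ for some $n$
and $f\in E_n$. By maximality, $f$ is within $\eta_n$ of an element of
$\Gamma_n$, so
\[
\tn{x}\;\geq\;(1+3\eta_n)(1-\eta_n)\;>\;1\;=\;\n{x}.
\]
A separated subset of a relatively norm-compact set is finite. Therefore the
$w^*$-limit points of $\Gamma_n$ lie in $\theta_nB_{X^*}$, and those of
$\pm(1+3\eta_n)\Gamma_n$ lie in $B_{X^*}$. Any other $w^*$-limit point of $D$
also lies in $B_{X^*}$, because $\eta_n\to0$. Thus every $w^*$-limit point $g$
of $D$ satisfies $g(x)\leq\n{x}<\tn{x}$ for $x\neq0$. So $D$ is a boundary of
$\tndot$ having {\st}, and $\ndot$ can be approximated by norms as in (a).

These three steps, together with Theorem \ref{smooth} (1), prove all the
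assertions.
\end{proof}

\section{Applications and Examples}

By Theorem \ref{smooth}, every method of constructing boundaries with {\st} is
also a method of constructing smooth norms and LUR norms. Applied to
\cite[Theorem 7]{FPST14}, it recovers the smooth approximation theorem of
\cite{Bible}. Applied to the other tool of \cite{FPST14}, it gives the
following.

\begin{corollary}
Let $H_n\subset B_{X^*}$ be an increasing sequence of sets having {\st}.
Suppose that $S_X=\bigcup_nS_n$, and that the numbers
$\inf_{x\in S_n}\sup_{h\in H_n}h(x)$ are strictly positive and tend to $1$.
Then $X$ admits a $C^\infty$-smooth LFC norm and an LUR norm.
\end{corollary}

\begin{proof}
By \cite[Theorem 4]{FPST14}, these hypotheses yield a norm on $X$ that has a
boundary with {\st}. Apply Theorem \ref{smooth}.
\end{proof}

The next corollary was known under the hypotheses of \cite{Haydon} and of
\cite{Bible}. It applies in particular to spaces $C(K,Y)$, when $C(K)$ admits
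a norm having a boundary with {\st}.

\begin{corollary}
Let $X$ have a boundary with {\st}, and let the norm of $Y$ be $C^k$-smooth,
where $k\in\N\cup\{\infty\}$. Then the norm of the injective tensor product
$X\hat\otimes_\eps Y$ can be approximated by $C^k$-smooth norms.
\end{corollary}

\begin{proof}
Regard $z\in X\hat\otimes_\eps Y$ as an operator from $X^*$ to $Y$, and
suppose that $\n{z}=1$. The set $L=z^*(B_{Y^*})$ is a norm-compact subset of
$X$, and $\n{zg}=\max_{x\in L}|g(x)|$ for all $g\in X^*$. Let $M$ be the
maximum of $P$ on $L$, attained at $x$. Then $\n{x}\geq M\geq1-\kappa\geq\frac78$.
By considering finite nets in $L$, we see that
$\limsup_\tau\n{zg_\tau}\leq M$. By \eqref{main}, some $\tau$ satisfies
\[
\n{zg_\tau}\;\geq\;|g_\tau(x)|\;\geq\;M+\tfrac78\delta_\tau.
\]
Define $\Phi(z)=\sum_\tau\varphi_\tau(\n{zg_\tau})$ on the whole tensor
product, and define $\tndot$ from $\Phi$ as in the proof of Theorem
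\ref{smooth} (1). The computation made there gives
$M<\tn{z}\leq1$ when $\n{z}=1$. Hence $(1-\kappa)\n{z}\leq\tn{z}\leq\n{z}$ for
all $z$, and $\Phi$ is a finite sum near each point at which $\tn{z}=1$. The
summands are $C^k$-smooth, because $\varphi_\tau$ vanishes near $0$. The
implicit function theorem, applied to $\Phi(z/\lambda)=1$, finishes the proof.
\end{proof}

\begin{example}[Talagrand operators]\label{talagrand}
Let $f_\gamma\in B_{X^*}$, $\gamma\in\Gamma$, and let $A:X\to c_0(\Gamma)$ be
a bounded operator. Suppose that, for every $x\neq0$, some $\gamma$ satisfies
$|f_\gamma(x)|=\n{x}$ and $(Ax)(\gamma)\neq0$. For $\eps>0$, the norm
\[
\tn{x}\;=\;\sup_\gamma\big(|f_\gamma(x)|+\eps|(Ax)(\gamma)|\big)
\]
is strictly greater than $\n{x}$ for $x\neq0$. On the other hand, the
$w^*$-limit points of the functionals $\pm f_\gamma\pm\eps A^*e_\gamma^*$ lie
in $B_{X^*}$. So these functionals form a boundary with {\st} (cf.\
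\cite{FPST08}), and Theorem \ref{smooth} recovers the smooth norms that Haydon
\cite{Haydon} obtained from linear Talagrand operators. In particular, these
spaces satisfy condition (b) of Theorem \ref{character}.
\end{example}

Our last example shows that the change of norm in (a) $\Rightarrow$ (b) cannot
be avoided.

\begin{example}
Give $C_0[0,\omega_1)$ the norm
\[
\n{x}\;=\;\sup_{\alpha<\omega_1}\big(|x(\alpha)|+|x(\alpha)-x(\alpha+1)|\big).
\]
It has a boundary with {\st}, by Example \ref{talagrand}: consider the last
point at which $|x|$ attains its maximum. Put
$f_\alpha(x)=2x(\alpha)-x(\alpha+1)$. The norm coincides with $f_\alpha$ near
the indicator function of $[0,\alpha]$, so every boundary contains all the
$f_\alpha$. Evaluation at these indicator functions also shows that distinct
$f_\alpha$ are at distance at least $\frac12$ from each other.

If a boundary is split into countably many pieces, then one piece contains
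$f_{\alpha_1},f_{\alpha_2},\dots$ for some strictly increasing sequence
$(\alpha_n)$, with supremum $\lambda$. These functionals converge in the
$w^*$-topology to evaluation at $\lambda$. This evaluation has norm $1$, as we
see from the function that equals $1$ on $[0,\lambda]$, equals $1-j/m$ at
$\lambda+j$ for $1\leq j\leq m$, and vanishes thereafter; its norm is $1+1/m$.
Hence that piece is not peripherally compact.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bible} V.~Bible, \emph{Using boundaries to find smooth norms}, Studia
Math. \textbf{224} (2014), 169--181.

\bibitem{ES} G.~Ewald and G.~C.~Shephard, \emph{Stellar subdivisions of
boundary complexes of convex polytopes}, Math. Ann. \textbf{210} (1974), 7--16.

\bibitem{Fonf} V.~P.~Fonf, \emph{Three characterizations of polyhedral Banach
spaces}, Ukrainian Math. J. \textbf{42} (1990), 1145--1148.

\bibitem{FPST08} V.~P.~Fonf, A.~J.~Pallar\'es, R.~J.~Smith and S.~Troyanski,
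\emph{Polyhedral norms on non-separable Banach spaces}, J. Funct. Anal.
\textbf{255} (2008), 449--470.

\bibitem{FPST14} V.~P.~Fonf, A.~J.~Pallar\'es, R.~J.~Smith and S.~Troyanski,
\emph{Polyhedrality in pieces}, J. Funct. Anal. \textbf{266} (2014), 247--264;
arXiv:1302.0160.

\bibitem{FV} V.~P.~Fonf and L.~Vesel\'y, \emph{Infinite-dimensional
polyhedrality}, Canad. J. Math. \textbf{56} (2004), 472--494.

\bibitem{Hajek} P.~H\'ajek, \emph{Smooth norms that depend locally on finitely
many coordinates}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3817--3821.

\bibitem{HH} P.~H\'ajek and R.~Haydon, \emph{Smooth norms and approximation in
Banach spaces of the type $C(K)$}, Q. J. Math. \textbf{58} (2007), 221--228.

\bibitem{Haydon} R.~Haydon, \emph{Smooth functions and partitions of unity on
certain Banach spaces}, Quart. J. Math. Oxford \textbf{47} (1996), 455--468.

\bibitem{Klee} V.~Klee, \emph{Polyhedral sections of convex bodies}, Acta
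Math. \textbf{103} (1960), 243--267.

\bibitem{MOT} A.~Molt\'o, J.~Orihuela and S.~Troyanski, \emph{Locally
uniformly rotund renorming and fragmentability}, Proc. London Math. Soc.
\textbf{75} (1997), 619--640.

\bibitem{PWZ} J.~Pechanec, J.~H.~M.~Whitfield and V.~Zizler, \emph{Norms
locally dependent on finitely many coordinates}, An. Acad. Brasil. Ci\^enc.
\textbf{53} (1981), 415--417.

\bibitem{Smith} R.~J.~Smith, \emph{Topology, isomorphic smoothness and
polyhedrality in Banach spaces}, arXiv:1804.02899.

\end{thebibliography}
\end{document}
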